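\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Strichartz estimates outside two convex obstacles]{A short proof of the Strichartz estimates without loss outside two strictly convex obstacles}
\author{Claude}
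\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lafontaine's global Strichartz estimates for the Schr\"odinger equation outside two strictly convex obstacles. A convex Morawetz weight controls the solution away from the periodic ray. Near the ray, the solution is described by a contraction of $L^2(\R^2)$ whose powers disperse with exponentially decaying constants. Given the known estimates outside one obstacle, the argument needs no propagation of singularities, no logarithmic time scale and no high-frequency resolvent bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Delta_D$ be the Dirichlet Laplacian of a domain $\Omega\subset\R^3$. \emph{Strichartz estimates without loss} bound the $L^p_tL^q_x$ norm of $e^{it\Delta_D}u_0$ by the $L^2$ norm of $u_0$, for exponents satisfying $2/p+3/q=3/2$. One speaks of a \emph{loss} when a Sobolev norm of positive order is needed on the right.

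In the whole space, these estimates are due to \cite{Str,GV,KT}. They were extended to non-trapping metrics in \cite{ST} and to the exterior of one strictly convex obstacle in \cite{Iva}. Both extensions rely on the \emph{local smoothing effect}, a local gain of half a derivative, which fails as soon as a ray is trapped \cite{Bur04}. Burq, Guillarmou and Hassell \cite{BGH} discovered that Strichartz estimates can nevertheless survive hyperbolic trapping, on manifolds without boundary. The first such result for obstacles is the following theorem of Lafontaine \cite{Laf17}, of which we give a new proof.

\begin{thm}\label{thm:main}
Let $\Theta_1,\Theta_2\subset\R^3$ be disjoint compact convex sets with smooth boundaries and positive principal curvatures, and let $\Omega=\R^3\setminus(\Theta_1\cup\Theta_2)$. If
\begin{equation}\label{eq:adm}
2<p\le\infty,\qquad \frac2p+\frac3q=\frac32,
\end{equation}
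there is $C>0$ such that, for all $u_0\in L^2(\Omega)$,
\[
\|e^{it\Delta_D}u_0\|_{L^p(\R,L^q(\Omega))}\le C\|u_0\|_{L^2(\Omega)}.
\]
\end{thm}

The proof in \cite{Laf17}, like its extension to several obstacles in \cite{Laf18}, follows the scheme of \cite{BGH}. At frequency $h^{-1}$, the logarithmic loss in Burq's smoothing estimate \cite{Bur04}, which rests on Ikawa's work \cite{Ika82,Ika88}, is compensated by a parametrix valid for times $h|\log h|$. Reaching data to which this parametrix applies takes several reductions, based on propagation of singularities up to the boundary.

We work instead at a fixed frequency $k$, in three steps.
\begin{enumerate}
\item The sum of the distances to the two obstacles is convex, and its normal derivative on $\partial\Omega$ has a sign. One Morawetz identity then gives all the smoothing estimates we need in $\Omega$ (Section \ref{sec:smooth}), and reduces the theorem to a neighborhood of the periodic ray (Section \ref{sec:red}).
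\item There, leading-order geometrical optics for a single reflection defines a return operator $T$. It is a contraction by conservation of flux, and the solution is a fixed point of $T$ up to an error controlled by the defect $1-T^*T$ (Section \ref{sec:approx}).
\item A two-norm inequality shows that the amplitudes of the waves $T^ng$ decay exponentially, for all $n$ and with no remainder (Section \ref{sec:decay}). A duality argument concludes (Section \ref{sec:proof}).
\end{enumerate}

Each step has antecedents. Morawetz weights that degenerate at the periodic ray were used for nonlinear waves in \cite{Laf22,LL}, and a degenerate commutator is combined with the uncertainty principle in \cite{CW}. The gluing of Section \ref{sec:red} is that of \cite{ST,BGT}. Our operator $T$ is an elementary version of the quantum monodromy operator \cite{Ger,SZ,NSZ}, and we normalize it by the flux as in \cite{SZ}. The iteration of convex phases is Ikawa's; see \cite{NZ} for the iteration of WKB states under hyperbolic maps. Two-norm inequalities are borrowed from the theory of transfer operators \cite{LY}, and \eqref{eq:poisson} is the Poisson kernel identity for a contraction \cite{SNF}.

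\begin{rem}
As in \cite{Laf17}, the endpoint $p=2$ is excluded. We use $p>2$ in the Christ--Kiselev lemma and in the Hardy--Littlewood--Sobolev inequality.
\end{rem}

\subsection{Notations}
\begin{itemize}
\item $\cR$ is the periodic ray, that is, the shortest segment joining $\Theta_1$ to $\Theta_2$. We write $x=(x',x_3)$, $\nabla'=\nabla_{x'}$ and $D'=-i\nabla'$, with $\cR$ on the $x_3$ axis, and $r(x)=\operatorname{dist}(x,\cR)$.
\item $\Delta_j$ is the Dirichlet Laplacian of $\Omega_j=\R^3\setminus\Theta_j$.
\item $E(I)=\mathbf 1_I(\sqrt{-\Delta_D})$, $u(t)=e^{it\Delta_D}u_0$ and $P=\Delta+k^2$.
\item $\|\cdot\|$ is an $L^2$ norm, $(f,g)=\int fg$ and $\langle f,g\rangle=\int f\bar g$.
\item A \emph{symbol} is a smooth function of some space variables and of $k\ge1$, all of whose derivatives in the space variables and in $\log k$ are bounded.
\end{itemize}

\subsection{Results used without proof}
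We use three results on the Schr\"odinger flow. The first two concern a single obstacle. For $(p,q)$ as in \eqref{eq:adm} and $\zeta\in C_c^\infty(\R^3)$,
\begin{align}
\|e^{it\Delta_j}f\|_{L^p(\R,L^q(\Omega_j))}&\lesssim\|f\|,\label{eq:iva}\\
\|(1-\Delta_j)^{1/4}\zeta e^{it\Delta_j}f\|_{L^2(\R\times\Omega_j)}&\lesssim\|f\|,\label{eq:bgt}
\end{align}
by \cite{Iva} and \cite[Section 2]{BGT} respectively. The third holds outside any smooth compact obstacle of $\R^3$ with connected exterior. The truncated outgoing resolvent is bounded on bounded sets of real frequencies, zero included (\cite{Bur98}, \cite[Chapter 4]{DZ}), so that by Kato's theory \cite{Kato}
\begin{equation}\label{eq:lap}
\|\zeta e^{it\Delta_D}E([0,K])u_0\|_{L^2(\R\times\Omega)}\le C_{\zeta,K}\|u_0\|\qquad\text{for every }K<\infty.
\end{equation}
Nothing is needed about the growth of $C_{\zeta,K}$.

We also use textbook facts on oscillatory integrals \cite[Section 7.7]{Hor}, \cite[Chapters VIII--IX]{Stein}. For a real phase $\ell$ and an amplitude $b$ on $\R^2\times\R^2$, let
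\[
I[\ell,b]g(y)=k\int e^{ik\ell(y,z)}b(y,z)g(z)\,dz.
\]
Assume that $b$ is supported in a fixed compact set on which $\partial_y\partial_z\ell$ is invertible. Then
\begin{equation}\label{eq:L2}
\|I[\ell,b]\|_{L^2\to L^2}\le C_\ell\|b\|_{C^5}.
\end{equation}
For a fixed amplitude this is H\"ormander's theorem. The form above follows by expanding $b$ in a Fourier series, which also shows that it holds with the same constant for matrix-valued $b$ of any size. If $b$ is a symbol and $m$ is smooth and constant outside a compact set, stationary phase gives
\begin{equation}\label{eq:comp}
m(D_y/k)\,I[\ell,b]=I[\ell,m(\nabla_y\ell)b]+O_{L^2\to L^2}(k^{-1}).
\end{equation}
Finally, let $Q$ be real on $\R^2$, with $Q''\ge\mu>0$ or $Q''\le-\mu$, and let $a$ be supported in a fixed disc. Then
\begin{equation}\label{eq:sp}
\Big|k\int e^{ikQ}a\,dz\Big|\le\frac{2\pi}\mu\|a\|_{L^\infty}+Ck^{-1}\|a\|_{C^4},
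\end{equation}
where $C$ depends only on $\mu$ and on bounds for the critical point of $Q$ and for its derivatives of order at least two.

\section{A smoothing estimate without loss away from the periodic ray}\label{sec:smooth}

Let $u_0\in\Ran E([0,K])$. By \eqref{eq:lap} for $u_0$ and $\Delta_Du_0$, and by elliptic regularity, $u$ belongs to $L^2_tH^2_x$ on bounded subsets of $\Omega$. Taking the Fourier transform in time, we can write
\begin{equation}\label{eq:planch}
u(t)=\int_0^\infty e^{-itk^2}u_k\,dk,\qquad \int_\R\|u(t)\|_Y^2\,dt=\pi\int_0^\infty\|u_k\|_Y^2\,\frac{dk}k,
\end{equation}
for any local Hilbertian seminorm $\|\cdot\|_Y$ of order at most two. For almost every $k$, we have $Pu_k=0$ and $u_k|_{\partial\Omega}=0$. Replacing $u_0$ by $E(I)u_0$ multiplies $u_k$ by $\mathbf 1_I(k)$.

Fix an open ball $\mathcal B$ containing both obstacles. With norms taken in $L^2(\Omega\cap\mathcal B)$, set
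\[
N(k)=\|ru_k\|+k^{-1}\|r\nabla u_k\|+k^{-1}\|\nabla'u_k\|+k^{-1/2}\|u_k\|.
\]
The aim of this section is the following estimate.

\begin{prop}\label{prop:smooth}
There are $k_0,C>0$ such that, for all $K$ and all $u_0\in\Ran E([k_0,K])$,
\[
\int N(k)^2\,dk\le C\|u_0\|^2.
\]
\end{prop}

We first construct the weight. Let $B_R=\{|x|<R\}$, and let $\nu$ be the unit normal to $\partial\Omega$ pointing into $\Omega$.

\begin{lem}\label{lem:weight}
There are $R>0$ with $\mathcal B\subset B_R$, and $m\in C^\infty(\overline\Omega)$ with bounded derivatives of every positive order, such that $m''\ge0$, $\partial_\nu m\ge0$ on $\partial\Omega$, $\Delta^2m<0$ for $|x|\ge R$, and
\begin{equation}\label{eq:hess}
m''(\xi,\xi)\gtrsim|\xi'|^2+r^2|\xi|^2\qquad\text{on }\Omega\cap B_{R+1}.
\end{equation}
\end{lem}

\begin{proof}
Let $d_j=\operatorname{dist}(\cdot,\Theta_j)$, $n_j=\nabla d_j$, $d=d_1+d_2$ and $m_0=(1+d^2)^{1/2}$. These functions are smooth on $\overline\Omega$. On $\partial\Omega$ we have $\partial_\nu d=1+n_1\cdot n_2\ge0$, hence $\partial_\nu m_0\ge0$.

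Strict convexity gives $d_j''(\xi,\xi)\gtrsim|\xi\wedge n_j|^2$ on bounded sets. As $\nabla d=n_1+n_2$, it follows that on bounded sets
\[
m_0''(\xi,\xi)\gtrsim|\xi\cdot\nabla d|^2+|\xi\wedge n_1|^2+|\xi\wedge n_2|^2\gtrsim|\nabla d|^2|\xi|^2+|\xi\wedge n_1|^2.
\]
The gradient of $d$ vanishes exactly on $\cR$. Along $\cR$ the Hessian of $d$ in $x'$ is positive definite, and $r\lesssim|x'|$ in $\overline\Omega$ near $\cR$. Hence $|\nabla d|\gtrsim r$ on bounded sets. Since $n_1$ is vertical on $\cR$, we also have $|\xi'|\lesssim|\xi\wedge n_1|+r|\xi|$. Thus $m_0$ satisfies \eqref{eq:hess} on every bounded set.

It remains to modify $m_0$ at infinity. Take $\gamma$ smooth and convex, with $\gamma(t)=0$ for $t\le-1$ and $\gamma(t)=t$ for $t\ge1$. Set $m=m_0+\gamma(3\langle x\rangle-C-m_0)$, with $C$ so large that $m=m_0$ in $\Omega\cap\mathcal B$. Then $m''\ge(1-\gamma')m_0''+3\gamma'\langle x\rangle''$, which gives $m''\ge0$ and \eqref{eq:hess}. As $m_0\le2|x|+O(1)$, we have $m=3\langle x\rangle-C$ outside some ball $B_R\supset\mathcal B$, and $\Delta^2\langle x\rangle=-15\langle x\rangle^{-7}$.
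\end{proof}

We will twice use the following identity. It holds for a real Lipschitz function $\zeta$ when $\zeta e$ has bounded support and vanishes on the boundary:
\begin{equation}\label{eq:cacc}
\|\nabla(\zeta e)\|^2=k^2\|\zeta e\|^2+\|e\nabla\zeta\|^2-\Re\langle Pe,\zeta^2e\rangle.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Let
\[
\mathcal Q(v)=\int_{\Omega\cap B_{R+1}}|\nabla'v|^2+r^2|\nabla v|^2+|v|^2,
\]
and take $\zeta\in C_c^\infty(B_{R+1})$ equal to one on $B_R$. By \eqref{eq:cacc} with the weight $r\zeta$, we have $k^2\|r\zeta u_k\|^2\lesssim\mathcal Q(u_k)$. Heisenberg's inequality in $x'$, applied to $\zeta u_k$ extended by zero, then gives
\begin{equation}\label{eq:heis}
\|\zeta u_k\|^2\le\|x'\zeta u_k\|\,\|\nabla'(\zeta u_k)\|\lesssim k^{-1}\mathcal Q(u_k).
\end{equation}
In particular, $N(k)^2\lesssim k^{-2}\mathcal Q(u_k)$.

Assume first that $u_0\in\Ran E([\Lambda,2\Lambda])$. The Morawetz identity reads
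\[
\frac d{dt}\Im\int_\Omega\bar u\,\nabla m\cdot\nabla u=2\int_\Omega m''(\nabla u,\nabla\bar u)-\frac12\int_\Omega\Delta^2m\,|u|^2+\int_{\partial\Omega}\partial_\nu m\,|\partial_\nu u|^2.
\]
The differentiated quantity is $O(\Lambda\|u_0\|^2)$. Integrating in time and using Lemma \ref{lem:weight} and \eqref{eq:planch}, we get
\[
\int\mathcal Q(u_k)\,\frac{dk}k\lesssim\Lambda\|u_0\|^2+\int\|\zeta u_k\|^2\,\frac{dk}k.
\]
Both sides are finite. If $\Lambda\ge k_0$ with $k_0$ large, \eqref{eq:heis} allows us to absorb the last term, and $\int k^{-2}\mathcal Q(u_k)\,dk\lesssim\|u_0\|^2$. The general case follows by summing over dyadic intervals.
\end{proof}

\section{Reduction to a neighborhood of the periodic ray}\label{sec:red}

In this section we deduce Theorem \ref{thm:main} from the following statement, whose proof occupies the rest of the paper.

\begin{prop}\label{prop:near}
Let $(p,q)$ satisfy \eqref{eq:adm}. There are a neighborhood $\mathcal W$ of $\cR$ in $\overline\Omega$ and $k_1\ge k_0$ such that $\|u\|_{L^p(\R,L^q(\mathcal W))}\lesssim\|u_0\|$ for all $u_0\in\Ran E([k_1,K])$, uniformly in $K$.
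\end{prop}

On $\Omega_j$, write $\|G\|_{-1/2}=\|(1-\Delta_j)^{-1/4}G\|$. Let $Z$ be a first order differential operator with smooth coefficients supported in a compact set $F$. Interpolating between $L^2$ and $H^{-1}$ gives
\begin{equation}\label{eq:interp}
\|Zw\|_{-1/2}^2\lesssim\|w\|_{L^2(F\cap\Omega_j)}\|w\|_{H^1(F\cap\Omega_j)}.
\end{equation}

\begin{lem}\label{lem:one}
Let $(p,q)$ satisfy \eqref{eq:adm}, and let $v\in C(\R,L^2(\Omega_j))$ solve $(i\partial_t+\Delta_j)v=G$, where $G\in L^2(\R\times\Omega_j)$ is supported in $\R\times\mathcal B$. Then
\begin{equation}\label{eq:one}
\|v\|_{L^pL^q}^2\lesssim\inf_t\|v(t)\|^2+\int_\R\|G(t)\|_{-1/2}^2\,dt.
\end{equation}
In particular, let $k\mapsto v_k\in H^2\cap H^1_0(\Omega_j)$ be square integrable and compactly supported in $(0,\infty)$, with $\supp v_k\subset\mathcal B$. Then
\begin{equation}\label{eq:onek}
\Big\|\int e^{-itk^2}v_k\,dk\Big\|_{L^pL^q}^2\lesssim\int\|Pv_k\|_{-1/2}^2\,\frac{dk}k.
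\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:iva} and the dual of \eqref{eq:bgt}, the $L^pL^q$ norm of $\int_\R e^{i(t-s)\Delta_j}G(s)\,ds$ is bounded by $C(\int\|G\|_{-1/2}^2dt)^{1/2}$. Since $p>2$, the Christ--Kiselev lemma \cite{CK} gives the same bound for the integral between $t_0$ and $t$. Duhamel's formula yields \eqref{eq:one}. The function in \eqref{eq:onek} belongs to $L^2_{t,x}$, so the infimum vanishes, and we conclude by Plancherel's theorem.
\end{proof}

\begin{proof}[Proposition \ref{prop:near} implies Theorem \ref{thm:main}]
Take $\zeta_2\in C_c^\infty(\mathcal B)$ equal to one near $\Theta_2$ and to zero near $\Theta_1$, and let $\zeta_1=1-\zeta_2$. If $u_0\in\Ran E([0,k_1])$, then $\zeta_ju$ solves the equation in $\Omega_j$ with source $[\Delta,\zeta_j]u$. This source is $O(\|u_0\|)$ in $L^2_{t,x}$ by \eqref{eq:lap} and elliptic regularity, and \eqref{eq:one} applies.

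Now let $u_0\in\Ran E([k_1,K])$. Take $\zeta_0\in C_c^\infty(\mathcal B)$ equal to one near $\cR$, with $\supp\zeta_0\cap\overline\Omega\subset\mathcal W$. Proposition \ref{prop:near} bounds $\zeta_0u$. The function $\zeta_j(1-\zeta_0)u$ solves the equation in $\Omega_j$ with source $[\Delta,\zeta_j(1-\zeta_0)]u$, and the coefficients of this commutator are supported away from $\cR$. By \eqref{eq:interp},
\[
\|[\Delta,\zeta_j(1-\zeta_0)]u_k\|_{-1/2}^2\lesssim kN(k)^2.
\]
We conclude by \eqref{eq:one}, \eqref{eq:planch} and Proposition \ref{prop:smooth}. The constants do not depend on $K$, so the theorem follows by density.
\end{proof}

\section{Approximation of the solution near the periodic ray}\label{sec:approx}

After a dilation and a translation, we may assume that $\cR=\{0\}\times[-L_1,L_2]$ with $L_1=3$ and $L_2=1$, and that $\Theta_1$ is the lower obstacle. Near the ends of $\cR$, the boundaries are graphs
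\[
\Gamma_j:\quad |x_3|=L_j+\tfrac12A_jx'\cdot x'+O(|x'|^3),\qquad A_j>0.
\]
For $\delta$ small, let $\cU$ be the part of the cylinder $\{|x'|<\delta\}$ between $\Gamma_1$ and $\Gamma_2$, and set
\[
\cU_1=\cU\cap\{x_3<\tfrac12\},\quad \cU_2=\cU\cap\{x_3>-\tfrac12\},\quad \cV=\cU\cap\{x_3<-\tfrac12\},\quad S=\{|x_3|<\tfrac12\}.
\]
We will prove the bound of Proposition \ref{prop:near} on $\cV\cap\{|x'|<\delta/2\}$. This set covers more than half of $\cR$, so exchanging the two obstacles gives the proposition.

We first fix $\delta$ small, then take $k$ large. The constants in the terms $O(\delta)$ depend only on the obstacles. The other constants may depend on $\delta$, but never on $k$ or $K$. We fix $\eta(x')\in C_c^\infty(|x'|<\delta)$ with values in $[0,1]$, equal to one for $|x'|\le\delta/2$. A point $z\in\R^2$ is identified with $(z,0)$.

\subsection{Free waves and flux}
Let $\lambda:\R^2\to[\frac12,1]$ be smooth, even, constant outside a compact set, and equal to $(1-|\xi|^2)^{1/2}$ for $|\xi|\le\frac12$. We also write $\lambda$ for $\lambda(D'/k)$. For $g\in L^2(\R^2)$, define the upgoing and downgoing waves
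\[
\cE^\pm g=\lambda^{-1/2}e^{\pm ik\lambda x_3}g.
\]
They solve $Pw=0$ when $\hat g$ is supported in $|\xi'|\le k/2$. In this range of frequencies, the equation $Pe=G$ in $S$ reads $\partial_3^2\hat e+k^2\lambda^2\hat e=\hat G$, where the hat is the Fourier transform in $x'$. By variation of constants, its solution $\hat e_0$ with zero Cauchy data on $x_3=0$ satisfies
\begin{equation}\label{eq:ode}
|\hat e_0|+k^{-1}|\partial_3\hat e_0|\lesssim k^{-1}\|\hat G(\xi',\cdot)\|_{L^2(-1/2,1/2)}.
\end{equation}

Fix a smooth $\rho(x_3)$, equal to $1$ for $x_3\le-\frac14$ and to $0$ for $x_3\ge\frac14$. Define the bilinear flux
\[
\sigma(v,w)=\frac1{2ik}\int_Sv\,[\Delta,\rho]w=\frac1{2ik}\int_S\rho'\,(v\,\partial_3w-w\,\partial_3v).
\]
With $\|w\|_S=\|w\|_{L^2(S)}+k^{-1}\|\partial_3w\|_{L^2(S)}$, we have $|\sigma(v,w)|\lesssim\|v\|_{L^2(S)}\|w\|_S$. As $\lambda$ is even, $\overline{\cE^\pm g}=\cE^\mp\bar g$ and
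\begin{equation}\label{eq:flux}
\sigma(\cE^+f^++\cE^-f^-,\ \cE^+g^++\cE^-g^-)=(f^+,g^-)-(f^-,g^+).
\end{equation}
If $v,w\in H^2(\cU_1)$ vanish on $\Gamma_1$ and near $|x'|=\delta$, Green's formula gives
\begin{equation}\label{eq:green}
2ik\,\sigma(v,w)=\int_{\cU_1}\rho\,(w\,Pv-v\,Pw).
\end{equation}
The same holds in $\cU_2$ with $\rho-1$ in place of $\rho$.

\subsection{One reflection}
Let $\chi\in C_c^\infty(|z|<c\delta)$ be even, with values in $[0,1]$ and equal to one near $0$. Here $c>0$ is a small constant depending only on the obstacles. Define a contraction of $L^2(\R^2)$ by
\[
\Pi g=\chi(D'/k)(\chi g).
\]
We now reflect the wave $\cE^-\Pi g$ on $\Gamma_1$, writing $L,A$ for $L_1,A_1$.

\emph{The incident wave.} The kernel of $w^i=\cE^-\Pi g$ is
\[
\chi(z)\Big(\frac k{2\pi}\Big)^2\int e^{ik((x'-z)\cdot\xi-\lambda(\xi)x_3)}\lambda(\xi)^{-1/2}\chi(\xi)\,d\xi.
\]
Let $|x_3|\le4$. For $|x'|\ge Cc\delta$, the phase is not stationary, and the kernel is $O((k\langle x'\rangle)^{-\infty})$ with all its derivatives. For $x_3\le-\frac12$ and $x'=O(\delta)$, stationary phase at $\xi=(x'-z)/|x-z|$ shows that the kernel is $ke^{ik|x-z|}b^i(x,z,k)$, where $b^i$ is a symbol and
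\[
|b^i|\le\frac{1+O(\delta)}{2\pi|x_3|}+O(k^{-1}).
\]

\emph{The reflected phase.} Follow a ray that leaves $z$ downward with small horizontal component $\xi$, is reflected at $y\in\Gamma_1$, and reaches $x$ after a further length $\tau$. To first order in $(z,\xi)$, the reflection adds $2Ay'$ to $\xi$. Hence, to first order,
\[
x'=(1+2\tau A)z+X(\tau)\xi,\qquad X(\tau)=L+\tau+2\tau LA.
\]
The matrix $X(\tau)$ is invertible for $\tau\ge0$. Therefore $y$ and $\tau$ are smooth functions of $(x,z)$, for $z$ near $0$ and $x$ in a neighborhood of $\{0\}\times[-L,\frac12]$ in $\R^3$; we allow $\tau$ to be slightly negative. The length $\ell_1(x,z)=|y-z|+\tau$ satisfies $|\nabla_x\ell_1|=1$, and $\ell_1=|x-z|$ on $\Gamma_1$. Moreover $\nabla_z\ell_1=-\xi$, and $\nabla_x\ell_1$ is the final direction of the ray. At $x'=z=0$, this gives
\begin{equation}\label{eq:hessl}
\partial_{x'}^2\ell_1=\dot XX^{-1},\qquad\partial_{x'}\partial_z\ell_1=-X^{-1},\qquad\partial_z^2\ell_1=\frac1L-\frac\tau LX^{-1}.
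\end{equation}
The plane $x_3=0$ corresponds to $\tau=L$. There, these three matrices are $H_1$, $-B_1$ and $H_1$, where
\begin{equation}\label{eq:BH}
B_j=\frac1{2L_j}(1+L_jA_j)^{-1},\qquad H_j=\frac1{L_j}-B_j.
\end{equation}

\emph{The reflected wave.} Let $b^r$ solve $2\nabla_x\ell_1\cdot\nabla_xb^r+(\Delta_x\ell_1)b^r=0$, with $b^r=b^i$ on $\Gamma_1$. Then $b^r=J(x,z)b^i(y,z,k)$ is a symbol. On the axis we have $\Delta_x\ell_1=\operatorname{tr}\dot XX^{-1}$, so that $J=L(\det X)^{-1/2}$ there. We set
\begin{gather*}
w^r=I[\ell_1,b^r]g,\qquad\cK_1g=\eta\,(w^i-w^r)\quad\text{in }\cU_1,\\
M_1=I[\ell_1,b_1]\quad\text{on }x_3=0,\qquad b_1=-\eta\,(\partial_3\ell_1)^{1/2}b^r.
\end{gather*}
Exchanging up and down, we define $\ell_2$, $\cK_2$, $b_2$ and $M_2$ from the reflection of $\cE^+\Pi g$ on $\Gamma_2$. By construction,
\begin{equation}\label{eq:bj}
2\pi|b_j|\le(\det B_j)^{1/2}+O(\delta)+O(k^{-1}).
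\end{equation}

\begin{lem}\label{lem:K}
The function $w=\cK_1g$ vanishes on $\Gamma_1$ and satisfies, with norms in $L^2(\cU_1)$,
\begin{gather}
\|w\|+k^{-1}\|\nabla w\|+\|Pw\|+k\|\mathbf 1_{|x'|\ge\delta/2}\,w\|\lesssim\|g\|,\label{eq:K1}\\
\|w-\cE^-\Pi g-\cE^+M_1g\|_S\lesssim k^{-1}\|g\|.\label{eq:K2}
\end{gather}
The same holds for $\cK_2$ and $M_2$, with $\cE^+$ and $\cE^-$ exchanged. Moreover,
\begin{equation}\label{eq:unit}
\|M_jg\|^2=\|\Pi g\|^2+O(k^{-1}\|g\|^2).
\end{equation}
\end{lem}

\begin{proof}
The boundary condition holds by construction. If $c$ is small, $w^i$ and $w^r$ are $O(k^{-\infty}\|g\|)$, with their derivatives, for $|x'|\ge\delta/4$. We have $Pw^i=0$ and, by the eikonal and transport equations, $Pw^r=I[\ell_1,\Delta_xb^r]g$. Applying \eqref{eq:L2} on each horizontal plane, as \eqref{eq:hessl} allows, we obtain \eqref{eq:K1}.

For \eqref{eq:K2}, it remains to estimate $e=\eta w^r+\cE^+M_1g$. As $|\nabla'\ell_1|\le\frac14$, \eqref{eq:comp} shows that the frequencies $|\xi'|\ge k/2$ of both terms contribute $O(k^{-1}\|g\|)$ to $\|e\|_S$. Since $\lambda(\nabla'\ell_1)=\partial_3\ell_1$, \eqref{eq:comp} also shows that $e$ and $k^{-1}\partial_3e$ are $O(k^{-1}\|g\|)$ in $L^2(\{x_3=0\})$. For $|\xi'|\le k/2$, we conclude by \eqref{eq:ode} and $\|P(\eta w^r)\|\lesssim\|g\|$.

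Finally, $\sigma(\bar w,w)=O(k^{-1}\|g\|^2)$ by \eqref{eq:green} and \eqref{eq:K1}. By \eqref{eq:flux} and \eqref{eq:K2}, $\sigma(\bar w,w)=\|\Pi g\|^2-\|M_1g\|^2+O(k^{-1}\|g\|^2)$. This proves \eqref{eq:unit}.
\end{proof}

\subsection{The two components of the solution}
Let $u_0\in\Ran E([k_1,K])$. Write $N=N(k)$, and let $v=\eta u_k$ in $\cU$, extended by zero. Since $Pv=[\Delta,\eta]u_k$,
\begin{equation}\label{eq:v}
\|x'v\|+k^{-1}\|\nabla'v\|+k^{-1}\|Pv\|+k^{-1/2}\|v\|\lesssim N.
\end{equation}
We define $f^\pm=f_k^\pm\in L^2(\R^2)$ by $(f^\pm,g)=\pm\sigma(v,\cE^\mp g)$. Explicitly,
\begin{equation}\label{eq:f}
f^\pm=\int e^{\mp ik\lambda x_3}\Big(-\rho'\lambda^{1/2}\pm\frac{\rho''}{2ik}\lambda^{-1/2}\Big)v(\cdot,x_3)\,dx_3.
\end{equation}

\begin{lem}\label{lem:f}
We have
\begin{gather}
\|x'f^\pm\|+k^{-1}\|\nabla'f^\pm\|+\|(1-\Pi)f^\pm\|+k^{-1/2}\|f^\pm\|\lesssim N,\label{eq:f1}\\
\|v-\cE^+f^+-\cE^-f^-\|_{L^2(S)}\lesssim N,\label{eq:f2}
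\end{gather}
and, for all $g\in L^2(\R^2)$,
\begin{equation}\label{eq:rel}
|(f^+,\Pi g)-(f^-,M_1g)|+|(f^-,\Pi g)-(f^+,M_2g)|\lesssim k^{-1/2}N\|g\|.
\end{equation}
The bound \eqref{eq:rel} also holds with $(f^+,f^-)$ replaced by $(\overline{f^-},\overline{f^+})$.
\end{lem}

\begin{proof}
The Fourier multipliers in \eqref{eq:f} are bounded. As $|\nabla\lambda(\xi)|\lesssim|\xi|$, their gradients in $\xi'$ are $O(k^{-1}\langle\xi'\rangle)$. Thus \eqref{eq:v} bounds the first, second and fourth terms of \eqref{eq:f1}. The third is at most $\|(1-\chi)f^\pm\|+\|(1-\chi(D'/k))f^\pm\|$, which is controlled by the first two.

In \eqref{eq:f2}, the frequencies $|\xi'|\ge k/2$ contribute $O(k^{-1}\|\nabla'v\|)$. For $|\xi'|\le k/2$, \eqref{eq:ode} shows that $v$ differs from a free wave $\cE^+c^++\cE^-c^-$ by $O(k^{-1}\|Pv\|)$. By \eqref{eq:flux}, $f^\pm$ differs from $c^\pm$ by the same amount on these frequencies. This proves \eqref{eq:f2}.

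The function $Pv$ is supported in $|x'|\ge\delta/2$. Hence \eqref{eq:green}, \eqref{eq:K1} and \eqref{eq:v} give $|\sigma(v,\cK_1g)|\lesssim k^{-1/2}N\|g\|$. On the other hand, by \eqref{eq:K2},
\[
\sigma(v,\cK_1g)=(f^+,\Pi g)-(f^-,M_1g)+O(k^{-1}\|v\|\,\|g\|).
\]
The same argument for $\cK_2$ completes the proof of \eqref{eq:rel}. It also applies to $\bar v$, whose components are $(\overline{f^-},\overline{f^+})$.
\end{proof}

We can now replace $u$ by an explicit function.

\begin{prop}\label{prop:approx}
Let $\tilde u(t)=\int e^{-itk^2}\cK_1f_k^-\,dk$. Then $\|\eta u-\tilde u\|_{L^p(\R,L^q(\cV))}\lesssim\|u_0\|$.
\end{prop}

\begin{proof}
The conjugate form of \eqref{eq:rel} with $g=f^-$ gives $\langle M_1f^-,f^+\rangle=\langle\Pi f^-,f^-\rangle+O(N^2)$. Together with \eqref{eq:unit} and \eqref{eq:f1}, this yields
\begin{align*}
\|f^+-M_1f^-\|^2&=\|f^+\|^2-\|f^-\|^2+\|(1-\Pi)f^-\|^2+O(N^2)\\
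&=\|f^+\|^2-\|f^-\|^2+O(N^2).
\end{align*}
In the same way, $\|f^--M_2f^+\|^2=\|f^-\|^2-\|f^+\|^2+O(N^2)$. Adding the two identities, we get $\|f^+-M_1f^-\|\lesssim N$.

Let $e=v-\cK_1f^-$. By \eqref{eq:K2}, \eqref{eq:f1} and \eqref{eq:f2}, we have $\|e\|_{L^2(S)}\lesssim N$. As $\|Pe\|\lesssim kN$, \eqref{eq:cacc} gives $\|\nabla e\|\lesssim kN$ on the support of $\rho'$. Now $\rho e\in H^2\cap H^1_0(\Omega_1)$, and
\[
P(\rho e)=[\Delta,\rho]e+\rho[\Delta,\eta]u_k-\rho P\cK_1f^-.
\]
Using \eqref{eq:interp} for the first two terms and \eqref{eq:K1} for the third, we obtain $\|P(\rho e)\|_{-1/2}^2\lesssim kN^2$. Since $\rho=1$ on $\cV$, the result follows from \eqref{eq:onek} and Proposition \ref{prop:smooth}.
\end{proof}

\subsection{The return operator}
For a large constant $C_0$, we set
\[
T=(1-C_0/k)\,M_1M_2.
\]
The scalar factor serves to absorb the error in \eqref{eq:unit}.

\begin{prop}\label{prop:defect}
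For $k$ large, we have $\|T\|<1$ and, for all $g\in L^2(\R^2)$,
\[
|(f^-,g-Tg)|\lesssim N\,\big(\|g\|^2-\|Tg\|^2\big)^{1/2}.
\]
\end{prop}

\begin{proof}
Let
\[
\mathcal D(g)^2=\|g\|^2-\|\Pi g\|^2=\|(1-\chi^2)^{1/2}g\|^2+\|(1-\chi^2)^{1/2}(D'/k)\,\chi g\|^2.
\]
By \eqref{eq:unit}, $\|M_1M_2g\|^2\le\|g\|^2-\mathcal D(g)^2-\mathcal D(M_2g)^2+Ck^{-1}\|g\|^2$. With $C_0=C+1$ and $k$ large, it follows that
\begin{equation}\label{eq:defect}
\|g\|^2-\|Tg\|^2\ge\tfrac12\mathcal D(g)^2+\tfrac12\mathcal D(M_2g)^2+k^{-1}\|g\|^2.
\end{equation}
Next, $g-\Pi g=(1-\chi)g+(1-\chi(D'/k))\chi g$. We have $1-\chi\le1-\chi^2$ and $1-\chi(z)\lesssim|z|^2$. So the Cauchy--Schwarz inequality and \eqref{eq:f1} give
\[
|(f^\pm,g-\Pi g)|\lesssim N\,\mathcal D(g).
\]
Finally, applying \eqref{eq:rel} to $g$ and to $M_2g$, and using $\|f^-\|\lesssim k^{1/2}N$,
\[
(f^-,g-Tg)=(f^-,g-\Pi g)+(f^+,M_2g-\Pi M_2g)+O(k^{-1/2}N\|g\|).
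\]
Each term on the right is controlled by \eqref{eq:defect}.
\end{proof}

\section{Decay of the reflected solutions}\label{sec:decay}

For $x\in\cV$, let $G_x(z)$ be the kernel of $\cK_1$, so that $\cK_1g(x)=(G_x,g)$. It is a sum of two terms $ke^{ik\varphi_0(z)}a_0(z,k)$. The \emph{initial phase} $\varphi_0$ is $|x-z|$ or $\ell_1(x,z)$, and $a_0$ is a symbol supported in $|z|\le\delta$, uniformly in $x$. This section is devoted to the following estimate.

\begin{prop}\label{prop:decay}
There is $\theta_1<1$ such that, for $k$ large, $n\ge1$ and $x,\tilde x\in\cV$, the quantity $\langle T^nG_{\tilde x},G_x\rangle$ is a sum of four terms $ke^{ik\omega}\beta(k)$. In each of them, $\omega\in\R$ is independent of $k$ and, uniformly in $n,x,\tilde x$,
\[
|\omega|\lesssim n,\qquad|(k\partial_k)^i\beta|\lesssim n^2\theta_1^n\quad(i=0,1,2).
\]
\end{prop}

We include the factor $1-C_0/k$ in $b_1$, so that $T=M_1M_2$, and we regard $\ell_j(y,z)$ as a function on $\R^2\times\R^2$. It is convenient to make all phases global. If $F$ is $\ell_j$ or an initial phase, and $F_2$ is its Taylor polynomial of degree two at $0$, we replace $F$ by $F_2+\zeta(\cdot/\delta)(F-F_2)$, where $\zeta$ is a fixed cut-off equal to one on the ball of radius $2$. This does not change $F$ on the support of the amplitudes, and now $F''=F''(0)+O(\delta)$ everywhere.

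By \eqref{eq:BH}, $\|B_j\|<L_j^{-1}-\|B_j\|$, which is the smallest eigenvalue of $H_j$. This strict inequality expresses the instability of $\cR$. Together with \eqref{eq:bj}, it provides $\theta\in(\frac12,1)$ and $\mu_j>0$ such that, for $\delta$ small and $k$ large,
\begin{equation}\label{eq:hyp}
\mu_j\le\partial_y^2\ell_j\le3,\qquad\partial_z^2\ell_j\ge\mu_j,\qquad\|\partial_y\partial_z\ell_j\|\le\theta\mu_j,\qquad2\pi|b_j|\le\theta\mu_j.
\end{equation}
The matrix $\tau X(\tau)^{-1}$ increases with $\tau$, and $\tau\le L_1$ on $\cV\cap\cR$. So \eqref{eq:hessl} shows that the reflected initial phase satisfies
\begin{equation}\label{eq:init}
H_1-O(\delta)\le\varphi_0''\le3.
\end{equation}
So does the direct one, whose Hessian is $|x_3|^{-1}+O(\delta)$.

\subsection{Phase functions}
Starting from an initial phase, define
\[
\varphi_{n+1}(y)=\min_z\big(\ell_j(y,z)+\varphi_n(z)\big),
\]
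with $j=2$ for $n$ even and $j=1$ for $n$ odd. We drop the index $j$, and denote the minimizer by $\kappa(y)$.

\begin{lem}\label{lem:phase}
We have $0\le\varphi_n''\le3$ and $|\varphi_n(0)|\lesssim1+n$. The vectors $\nabla\varphi_n(0)$ and $\kappa(0)$, and the derivatives of $\varphi_n$ of each order $l\ge2$, are bounded uniformly in $n$. Moreover, if $\delta$ is small, there is $\mu_0>0$ such that $\varphi_{2n}''\le\tilde\varphi_0''-\mu_0$ for all $n\ge1$ and every initial phase $\tilde\varphi_0$.
\end{lem}

\begin{proof}
If $\varphi_n$ is convex, then $\kappa$ is well defined and smooth, $\nabla\varphi_{n+1}(y)=\partial_y\ell(y,\kappa(y))$, and
\begin{equation}\label{eq:ricc}
\kappa'=-(\ell_{zz}+\varphi_n'')^{-1}\ell_{zy},\qquad\varphi_{n+1}''=\ell_{yy}-\ell_{yz}(\ell_{zz}+\varphi_n'')^{-1}\ell_{zy}.
\end{equation}
By \eqref{eq:hyp}, $\|\kappa'\|\le\theta$ and $0\le\varphi_{n+1}''\le3$. As $\nabla\ell(0,0)=0$, we also have $|\kappa(0)|\le\mu^{-1}|\nabla\varphi_n(0)|$. Hence $|\nabla\varphi_{n+1}(0)|\le\theta|\nabla\varphi_n(0)|$ and $|\varphi_{n+1}(0)-\varphi_n(0)|\lesssim1$.

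For $l\ge3$, differentiating \eqref{eq:ricc} gives
\[
D^l\varphi_{n+1}=(D^l\varphi_n)(\kappa)[\kappa',\dots,\kappa']+R_l,
\]
where $R_l$ is bounded in terms of the derivatives of $\varphi_n$ of orders $2,\dots,l-1$. By induction on $l$, we get $\sup\|D^l\varphi_{n+1}\|\le\theta^l\sup\|D^l\varphi_n\|+C_l$, and hence a uniform bound.

Finally, \eqref{eq:ricc} gives $\varphi_{2n}''\le H_1-B_1(H_1+3)^{-1}B_1+O(\delta)$ for $n\ge1$. We conclude by comparing with \eqref{eq:init}.
\end{proof}

\subsection{Amplitudes}
We have exactly $M_j(e^{ik\varphi_n}a)=e^{ik\varphi_{n+1}}\cL_na$, where
\[
\cL_n=I[Q,b_j],\qquad Q(y,z)=\ell_j(y,z)+\varphi_n(z)-\varphi_{n+1}(y).
\]
The operators $\cL_n$ preserve the class of functions supported in the disc of radius $\delta$, to which we restrict ourselves. Fix $\theta_1\in(\theta,1)$.

\begin{lem}\label{lem:LY}
For every large integer $s$, there is a norm $\|\cdot\|_{(s)}$, equivalent to the $H^s$ norm and independent of $n$ and $k$, such that for $k\ge k(s)$ and all $n$,
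\[
\|\cL_na\|_{(s)}\le\theta_1\|a\|_{(s)}.
\]
Moreover, $(k\partial_k)^i\cL_n$ is bounded from $H^{s+i}$ to $H^s$, uniformly in $n$ and $k$.
\end{lem}

\begin{proof}
The functions $Q$, $\partial_yQ$ and $\partial_zQ$ vanish at $z=\kappa(y)$. Denoting by a bar the average over the segment from $\kappa(y)$ to $z$, we have
\[
\partial_yQ=\overline{\ell_{yz}}\,(z-\kappa),\qquad\partial_zQ=\overline{(\ell_{zz}+\varphi_n'')}\,(z-\kappa).
\]
Therefore
\[
\partial_yQ=-V\partial_zQ,\qquad Q=W\cdot\partial_zQ,
\]
for a matrix $V$ with $\|V\|\le\theta$ and a vector $W$. By Lemma \ref{lem:phase}, both are bounded in every $C^l$ on the support of $b_j$, uniformly in $n$. Integrating by parts in $z$, we get for any symbol $b$ with the same support
\begin{align}
\nabla I[Q,b]a&=I[Q,bV]\nabla a+I[Q,\nabla_yb+\operatorname{div}_z(bV)]a,\label{eq:dy}\\
\big(k\partial_kI[Q,b]\big)a&=-I[Q,bW]\cdot\nabla a+I[Q,b+k\partial_kb-\operatorname{div}_z(bW)]a.\label{eq:dk}
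\end{align}
The operator $I[Q,b]$ differs from $I[\ell_j,b]$ by unimodular factors, so \eqref{eq:L2} applies with a constant independent of $n$. The last assertion of the lemma follows.

Iterating \eqref{eq:dy}, we obtain
\[
\|\nabla^s\cL_na\|\le\|I[Q,b_jV^{\otimes s}]\nabla^sa\|+C_s\|a\|_{H^{s-1}}.
\]
By Leibniz's rule, $\|b_jV^{\otimes s}\|_{C^5}\le Cs^5\theta^{s-5}$ with $C$ independent of $s$. By \eqref{eq:L2}, the first term is thus at most $\frac14\|\nabla^sa\|$ when $s$ is large. Interpolating the second term gives the first of the two inequalities
\begin{align*}
\|\nabla^s\cL_na\|&\le\tfrac12\|\nabla^sa\|+C_s\|a\|_{L^\infty},\\
\|\cL_na\|_{L^\infty}&\le\theta\|a\|_{L^\infty}+C_sk^{-1}\|\nabla^sa\|.
\end{align*}
The second follows from \eqref{eq:sp}, \eqref{eq:hyp} and the Sobolev embedding. It now suffices to take $\|a\|_{(s)}=\|a\|_{L^\infty}+\varepsilon\|\nabla^sa\|$, with $\theta+\varepsilon C_s\le\theta_1$, and then $k$ so large that $\frac12+C_s/(\varepsilon k)\le\theta_1$.
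\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Fix $s\ge8$ large, and take $k$ so large that Lemma \ref{lem:LY} holds for $s$, $s+1$ and $s+2$. Consider one term $ke^{ik\varphi_0}a_0$ of $G_{\tilde x}$ and one term $ke^{ik\tilde\varphi_0}\tilde a_0$ of $G_x$. Then
\[
T^n(e^{ik\varphi_0}a_0)=e^{ik\varphi_{2n}}a_{2n},\qquad a_{2n}=\cL_{2n-1}\cdots\cL_0a_0.
\]
Applying $(k\partial_k)^i$ with $i\le2$ produces $O(n^2)$ terms. In each of them at most two factors are differentiated, and all the other operators contract by $\theta_1$. Hence
\begin{equation}\label{eq:a2n}
\|(k\partial_k)^ia_{2n}\|_{C^6}\lesssim\|(k\partial_k)^ia_{2n}\|_{H^s}\lesssim n^2\theta_1^n.
\end{equation}
By Lemma \ref{lem:phase}, $\Phi=\varphi_{2n}-\tilde\varphi_0$ is uniformly concave, its critical point is bounded, and $\omega=\max\Phi=O(n)$. The corresponding term of $\langle T^nG_{\tilde x},G_x\rangle$ is $ke^{ik\omega}\beta(k)$, with
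\[
\beta(k)=k\int e^{ik(\Phi-\omega)}a_{2n}\overline{\tilde a_0}\,dz.
\]
As in \eqref{eq:dk}, each derivative $k\partial_k$ of this integral costs one derivative of the amplitude. The bounds on $\beta$ thus follow from \eqref{eq:sp} and \eqref{eq:a2n}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Choose $k_1\ge\max(k_0,2)$ so that Sections \ref{sec:approx} and \ref{sec:decay} apply for all $k\ge k_1/2$. The case $p=\infty$ is the conservation of mass, so we assume $p<\infty$. By Section \ref{sec:red} and Proposition \ref{prop:approx}, it remains to show that
\begin{equation}\label{eq:goal}
\Big|\iint\tilde u\,F\,dx\,dt\Big|\lesssim\|u_0\|\,\|F\|_{L^{p'}L^{q'}}\qquad\text{for all }F\in C_c^\infty(\R\times\cV).
\end{equation}

\subsection{The duality argument}
Take $\psi\in C_c^\infty((k_1/2,2K))$ real and equal to one on $[k_1,K]$, with $(k\partial_k)^i\psi$ bounded independently of $K$ for $i\le2$. Let $\mathcal H=L^2(dk\,dz)$, on which $T$ acts as a contraction. For $h\in\mathcal H$, set
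\[
\cA(t)h=\int e^{-itk^2}\psi(k)\,\cK_1h_k\,dk\quad\text{in }\cV.
\]
By \eqref{eq:interp} and \eqref{eq:K1}, $\|P(\rho\cK_1h_k)\|_{-1/2}^2\lesssim k\|h_k\|^2$. So \eqref{eq:onek} gives
\begin{equation}\label{eq:A}
\|\cA(\cdot)h\|_{L^pL^q}+\sup_t\|\cA(t)h\|_{L^2}\lesssim\|h\|_{\mathcal H}.
\end{equation}
With $\cA(t)^{\mathsf T}$ the transpose of $\cA(t)$, the integral in \eqref{eq:goal} equals $\int(f_k^-,g_k)\,dk$, where
\[
g=\int\cA(t)^{\mathsf T}F(t)\,dt,\qquad\text{that is,}\qquad g_k=\psi(k)\iint e^{-itk^2}F(t,x)\,G_x\,dx\,dt.
\]
We apply Proposition \ref{prop:defect} to $h_k=\sum_{n\ge0}T^ng_k$. Since $h_k-Th_k=g_k$,
\begin{equation}\label{eq:poisson}
\|h_k\|^2-\|Th_k\|^2=2\Re\sum_{n\ge0}\langle T^ng_k,g_k\rangle-\|g_k\|^2.
\end{equation}
The series converges uniformly on the support of $\psi$, by \eqref{eq:defect}. The Cauchy--Schwarz inequality in $k$ and Proposition \ref{prop:smooth} now give
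\begin{equation}\label{eq:sum}
\Big|\iint\tilde u\,F\,dx\,dt\Big|^2\lesssim\|u_0\|^2\sum_{n\ge0}\big|\langle T^ng,g\rangle_{\mathcal H}\big|.
\end{equation}
The term $n=0$ is $O(\|F\|_{L^{p'}L^{q'}}^2)$ by \eqref{eq:A}.

\subsection{The dispersive estimate}
For $n\ge1$, we have
\[
\langle T^ng,g\rangle_{\mathcal H}=\iint\langle U_n(t-s)F(s),F(t)\rangle\,ds\,dt,\qquad U_n(t-s)=(\cA(t)^{\mathsf T})^*\,T^n\cA(s)^{\mathsf T}.
\]
By \eqref{eq:A}, $U_n(t)$ is bounded on $L^2(\cV)$, uniformly in $n$ and $t$. Its kernel is
\[
\int e^{itk^2}\psi(k)^2\langle T^nG_{\tilde x},G_x\rangle\,dk.
\]

\begin{lem}\label{lem:vdc}
If $\beta\in C_c^2((1,\infty))$ and $|(k\partial_k)^i\beta|\le1$ for $i\le2$, then for all $\omega\in\R$ and $t\ne0$,
\[
\Big|\int e^{i(tk^2+\omega k)}\beta(k)\,k\,dk\Big|\lesssim(1+|\omega|)\,|t|^{-3/2}.
\]
\end{lem}

\begin{proof}
After an integration by parts, the integral equals $(2t)^{-1}\int e^{i(tk^2+\omega k)}\tilde\beta\,dk$, where $\tilde\beta=i\beta'-\omega\beta$ satisfies $|\tilde\beta|+|k\tilde\beta'|\lesssim1+|\omega|$. Split the last integral into dyadic intervals $[\Lambda,2\Lambda]$. Boundedly many of them have $\Lambda$ comparable to $|\omega/t|$. By van der Corput's lemma, each of these contributes $O((1+|\omega|)|t|^{-1/2})$. On the others, $|2tk+\omega|\gtrsim|t|\Lambda$, and the contribution is $O\big((1+|\omega|)\min(\Lambda,(|t|\Lambda)^{-1})\big)$. The sum over $\Lambda$ is again $O((1+|\omega|)|t|^{-1/2})$.
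\end{proof}

Proposition \ref{prop:decay} and Lemma \ref{lem:vdc} give $\|U_n(t)\|_{L^1\to L^\infty}\lesssim n^3\theta_1^n|t|^{-3/2}$. Interpolating with the $L^2$ bound and using \eqref{eq:adm}, we get
\[
\|U_n(t)\|_{L^{q'}\to L^q}\lesssim(n^3\theta_1^n)^{1-2/q}\,|t|^{-2/p}.
\]
As $2<p<\infty$, the Hardy--Littlewood--Sobolev inequality yields
\[
|\langle T^ng,g\rangle_{\mathcal H}|\lesssim(n^3\theta_1^n)^{1-2/q}\,\|F\|_{L^{p'}L^{q'}}^2.
\]
Since $q>2$, this is summable in $n$, and \eqref{eq:sum} gives \eqref{eq:goal} with a constant independent of $K$. This proves Proposition \ref{prop:near}, and with it Theorem \ref{thm:main}. \qed

\end{document}
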